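\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}

\begin{document}

\title{On the $L^2$-$\overline{\partial}$-cohomology of locally $d$-bounded K\"ahler metrics}
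\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a resolution of a compact irreducible complex space $V$ of dimension $v$, and let $h$ be a complete Hermitian metric on $\reg(V)$. Bei and Piazza proved that
$$H^{v,q}_{2,\db}(\reg(V),h)\cong H^{v,q}_{\db}(M),\quad q=0,\dots,v,$$
if $h$ is locally quasi-isometric to a $d$-bounded K\"ahler metric and its $L^2$ sheaves are fine. We give a short proof based on the H\"ormander--Demailly estimate and a geometric series. The proof does not use the completeness of $h$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main results}

Let $V$ be a reduced, compact and irreducible complex space of dimension $v$, with regular part $\reg(V)$ and singular locus $\sing(V)$, and let $\pi:M\to V$ be a resolution. For which metrics on $\reg(V)$ does the $L^2$-$\db$-cohomology of $(v,q)$-forms agree with the Dolbeault cohomology of $M$? Pardon and Stern \cite{PS}, in their solution of a conjecture of MacPherson \cite{Mac}, showed that this is so for the incomplete metric induced by a projective embedding. Ruppenthal \cite{Ru} extended their result to Hermitian complex spaces. On the side of complete metrics, Saper \cite{Sa} obtained the same conclusion for the K\"ahler metric that he constructed when the singularities are isolated. Bei and Piazza \cite[Th.~0.1]{BP} then found a general criterion, which covers the Saper-type metrics of Grant Melles and Milman \cite{GMM,GMMI} for arbitrary singularities.

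The aim of this note is to give a simpler proof of their criterion. We prove it in the following form, in which the metric need not be complete.

\begin{theorem}\label{intro}
Let $\pi:M\to V$ be as above, with $D:=\pi^{-1}(\sing(V))$ a normal crossings divisor. Let $h$ be any Hermitian metric on $\reg(V)$ and put $\sigma:=(\pi|_{M\setminus D})^*h$. Suppose that:
\begin{itemize}
\item the sheaves $\pi_*\cC^{v,q}_{D,\sigma}$, $0\le q\le v$, are fine;
\item every singular point has an open neighborhood $U$ such that $h$ is quasi-isometric on $\reg(U)$ to a $d$-bounded K\"ahler metric.
\end{itemize}
Then
$$H^{v,q}_{2,\db_{\max}}(\reg(V),h)\cong H^{v,q}_{\db}(M),\qquad q=0,\dots,v.$$
\end{theorem}

\noindent
Here $\cC^{v,q}_{D,\sigma}$ is the sheaf on $M$ of $(v,q)$-forms that are locally square integrable for $\sigma$ together with their $\db$; see \eqref{sheaf}. For $d$-boundedness see Def.~\ref{bound}. When $h$ is complete $\db$ has a single closed extension, and Th.~\ref{intro} is exactly the theorem of \cite{BP}.

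As in \cite{PS,Ru,BP}, we show that the $L^2$ complex resolves $\pi_*\cK_M$, where $\cK_M$ is the canonical sheaf. The difficulty is to solve $\db$ near a singular point. In \cite{BP} this is done with Gromov's vanishing theorem \cite{Gr}, extended to non-smooth primitives. Since that theorem concerns complete manifolds, an auxiliary metric is built on $\reg(U)$ and shown to be both complete and $d$-bounded. The data are smoothed and moved to the $L^2$ space of this metric, and the solution is moved back to that of $h$ on a smaller neighborhood. The last step rests on a lower bound for $h$ by the Euclidean metric of a local embedding, which is not listed among the hypotheses.

We replace all of this by one observation. If $\omega=d\eta$ is a K\"ahler form, then $\db-i\eta^{0,1}\wedge$ is the Dolbeault operator of a line bundle with curvature $\omega$. The H\"ormander--Demailly theorem therefore solves the corresponding equation with constant $1$. If $\eta$ is bounded, rescaling $\omega$ makes $|\eta|\le1/3$, and a geometric series then solves the equation for $\db$ itself. The forms stay in the $L^2$ space of $h$ throughout, so no comparison with an auxiliary metric and no lower bound for $h$ is needed. The passage from $V$ to $M$ uses, as in \cite{BP}, the classical relative Grauert--Riemenschneider theorem. We include a short derivation of that too from the H\"ormander--Demailly theorem, which is thus the only vanishing theorem on which the proof depends.

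Several ingredients have a history. The line bundle is the one that Gromov \cite{Gr} used for the opposite purpose of producing harmonic forms in the middle degree. For metrics with a global potential, Berndtsson and Charpentier \cite{BC} deduced the estimate of Donnelly and Fefferman \cite{DF} from H\"ormander's. The closest work is that of Shentu and Zhao \cite{SZ}, who reproved the results of \cite{PS,Ru} by means of the H\"ormander--Demailly theorem. They assume that the metric is locally dominated by $i\pa\db\Phi$ with $\Phi$ bounded, so that the weight $e^{-\Phi}$ does not change the $L^2$ spaces. By Jensen's formula this already fails for the Poincar\'e metric near a puncture, which is $d$-bounded. The perturbation argument in Prop.~\ref{vanishing} takes the place of their bounded weight.

The first section contains the proof of Th.~\ref{intro}. In the second we recover from it the two main applications in \cite{BP}, to Saper-type metrics and to negatively curved manifolds of finite volume, and also the theorem of Pardon and Stern.

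\section{$d$-bounded K\"ahler forms and positive line bundles}

We first fix the notation. On a Hermitian manifold $(Y,g)$, the domain $\cD(\db_{\max})$ consists of the $L^2$ forms whose distributional $\db$ is again in $L^2$. The cohomology of the resulting complex is $H^{p,q}_{2,\db_{\max}}(Y,g)$, and it depends only on the quasi-isometry class of $g$. The graph closure of $\db$ on compactly supported smooth forms is denoted by $\db_{\min}$. For complete $g$ the two extensions coincide and we omit the subscript.

We identify a K\"ahler metric with its form $\omega$. At a point where $\omega=i\sum dz_j\wedge d\overline z_j$, the forms $dz_I\wedge d\overline z_J$ are orthonormal. In particular $|\theta\wedge\alpha|\le|\theta||\alpha|$ for every $1$-form $\theta$. A Hermitian line bundle has curvature form $i\pa\db\varphi$ wherever it has a holomorphic frame of squared norm $e^{-\varphi}$.

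\begin{definition}\label{bound}
A K\"ahler form $\omega$ on $Y$ is $d$-bounded if $\omega=d\eta$, in the sense of distributions, for some $\eta\in L^\infty\Omega^1(Y,\omega)$.
\end{definition}

\noindent
This is Gromov's notion \cite{Gr}, with $\eta$ allowed to be non-smooth as in \cite{BP}. Taking the real part, we may suppose that $\eta$ is real. The property passes to open subsets.

Our main tool is H\"ormander's estimate in the form given by Demailly; see \cite[Th.~4.1]{De82} or \cite[Ch.~VIII, Th.~6.1]{De}.

\begin{theorem}\label{HD}
Let $Y$ be a complex manifold of dimension $m$ that admits a complete K\"ahler metric. Let $\omega$ be any K\"ahler form on $Y$, and let $L$ be a holomorphic line bundle with a smooth Hermitian metric of curvature form $\omega$. If $q\ge1$ and $\alpha\in L^2\Omega^{m,q}(Y,L,\omega)$ satisfies $\db\alpha=0$, then $\alpha=\db\beta$ for some $\beta\in L^2\Omega^{m,q-1}(Y,L,\omega)$ with $\|\beta\|\le\|\alpha\|$.
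\end{theorem}

A primitive of $\omega$ provides such a line bundle.

\begin{lemma}\label{bundle}
Let $\omega=d\eta$ be a K\"ahler form on $Y$, with $\eta$ real and locally bounded, and put $\theta:=-i\eta^{0,1}$. There exist a holomorphic line bundle $L$, with a smooth Hermitian metric of curvature form $\omega$, and a locally Lipschitz section $s$ of $L$ such that $|s|=1$ and $\db s=\theta\otimes s$.
\end{lemma}

\begin{proof}
Cover $Y$ by coordinate balls $B_j$ on which $\omega=i\pa\db\varphi_j=d(\im\pa\varphi_j)$, with $\varphi_j$ smooth and real. By the Poincar\'e lemma for currents, $\eta=\im\pa\varphi_j+db_j$ on $B_j$ for a real distribution $b_j$. Since $db_j$ is locally bounded, $b_j$ is a locally Lipschitz function. Taking $(0,1)$-parts gives $\eta^{0,1}=\frac i2\db\varphi_j+\db b_j$. Hence $a_j:=\frac12\varphi_j-ib_j$ satisfies
$$\db a_j=\theta,\qquad |e^{a_j}|^2=e^{\varphi_j}.$$
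In particular $a_j-a_k$ is holomorphic on $B_j\cap B_k$. Let $L$ be the line bundle with holomorphic frames $\varepsilon_j$ related by $\varepsilon_k=e^{a_j-a_k}\varepsilon_j$. Then $|\varepsilon_j|^2:=e^{-\varphi_j}$ and $s:=e^{a_j}\varepsilon_j$ define a global metric and a global section with the required properties.
\end{proof}

We come to the key step.

\begin{proposition}\label{vanishing}
Let $Y$ be a complex manifold of dimension $m$ that admits a complete K\"ahler metric. For every $d$-bounded K\"ahler form $\omega$ on $Y$, complete or not,
$$H^{m,q}_{2,\db_{\max}}(Y,\omega)=0,\qquad q\ge1.$$
\end{proposition}

\begin{proof}
Write $\omega=d\eta$ with $\eta$ real and bounded. Replacing $(\omega,\eta)$ by $(t\omega,t\eta)$, with $t>0$ constant, leaves the cohomology unchanged, and $|t\eta|_{t\omega}=\sqrt t\,|\eta|_\omega$. So we may assume that $|\eta|\le\frac13$. Take $\theta$, $L$ and $s$ from Lemma~\ref{bundle}; then $|\theta|\le\frac13$.

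The map $\alpha\mapsto\alpha\otimes s$ is an isometry from the scalar $L^2$ forms onto the $L$-valued ones. By the Leibniz rule for the locally Lipschitz factors $e^{\pm a_j}$, it identifies the maximal domains and turns the Dolbeault operator of $L$ into
$$\db_\theta:=\db+\theta\wedge.$$
Thus $\db_\theta^{\,2}=0$ on $\cD(\db_{\max})$, and Th.~\ref{HD} applies to $\db_\theta$.

Let $\alpha\in L^2\Omega^{m,q}(Y,\omega)$ satisfy $\db\alpha=0$. The form $\theta\wedge\alpha=\db_\theta\alpha$ is $\db_\theta$-closed, so Th.~\ref{HD} gives an $(m,q)$-form $\gamma$ with
$$\db_\theta\gamma=\db_\theta\alpha,\qquad\|\gamma\|\le\tfrac13\|\alpha\|$$
(take $\gamma=0$ if $q=m$). Applied to $\alpha-\gamma$, it gives an $(m,q-1)$-form $\beta$ with
$$\db_\theta\beta=\alpha-\gamma,\qquad\|\beta\|\le\tfrac43\|\alpha\|.$$
Therefore
$$\alpha=\db\beta+\alpha_1,\qquad\alpha_1:=\gamma+\theta\wedge\beta,\qquad\|\alpha_1\|\le\left(\tfrac13+\tfrac49\right)\|\alpha\|=\tfrac79\|\alpha\|.$$
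Since $\alpha_1=\alpha-\db\beta$ is again $\db$-closed, we can repeat the construction. Starting from $\alpha_0=\alpha$ we obtain $\alpha_k=\db\beta_k+\alpha_{k+1}$, with $\|\alpha_k\|\le(7/9)^k\|\alpha\|$ and $\|\beta_k\|\le\frac43\|\alpha_k\|$. The series $u:=\sum_{k\ge0}\beta_k$ converges in $L^2$, and $\db u=\alpha$.
\end{proof}

The assumption on $Y$ always holds locally on a complex space. This goes back to Grauert \cite{Gra}; we recall the construction of \cite[Lemma 2.4]{PS}.

\begin{lemma}\label{complete}
Let $U$ be a closed analytic subset of a ball $\{|z|<R\}\subset\bbC^n$. Let $f_1,\dots,f_r$ be holomorphic functions on $U$ that vanish on $\sing(U)$, with $F:=\sum|f_j|^2<1$. Then $Y:=\{F>0\}$ admits a complete K\"ahler metric. In particular, each point of $V$ has arbitrarily small neighborhoods $U$ such that $\reg(U)$ admits a complete K\"ahler metric.
\end{lemma}

\begin{proof}
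On $Y$ the functions $u_1:=|z|^2-R^2$ and $u_2:=\log F$ are smooth, negative and plurisubharmonic, the first strictly so. For $\psi_k:=-\log(-u_k)$ we have
$$i\pa\db\psi_k=\frac{i\pa\db u_k}{-u_k}+i\pa\psi_k\wedge\db\psi_k.$$
So $i\pa\db(\psi_1+\psi_2)$ is a K\"ahler form for which $d\psi_1$ and $d\psi_2$ are bounded. Along a path of finite length $\psi_1$ and $\psi_2$ stay bounded, hence the path stays in a compact subset of $Y$. This proves completeness. For the last assertion take local equations of $\sing(V)$ as the $f_j$, or the constant $1/2$ at a regular point.
\end{proof}

We now return to the resolution $\pi:M\to V$, which is a proper holomorphic map restricting to a biholomorphism $M\setminus D\to\reg(V)$. Following \cite{BP}, let $\cC^{v,q}_{D,\sigma}$ be the sheaf on $M$ associated with the presheaf
\begin{equation}\label{sheaf}
W\longmapsto\cD(\db_{\max})\cap L^2\Omega^{v,q}(W\setminus D,\sigma),
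\end{equation}
and put $\cF^q:=\pi_*\cC^{v,q}_{D,\sigma}$. Since $\pi$ is proper, a section of $\cF^q$ over an open set $A\subset V$ is a $(v,q)$-form on $\reg(A)$ that belongs to the maximal domain of $\db$ on $(\reg(U),h)$ for some neighborhood $U$ of each point of $A$. Since $V$ is compact,
\begin{equation}\label{global}
H^q\big(\cF^\bullet(V),\db\big)=H^{v,q}_{2,\db_{\max}}(\reg(V),h).
\end{equation}

Two classical facts, neither of which involves $h$, will be used. The first is the $L^2$ form of Riemann's extension theorem \cite[Ch.~VIII, Lemma 7.3]{De}.

\begin{proposition}\label{riemann}
Let $\alpha$ and $\beta$ be forms with $L^2_{\loc}$ coefficients on a complex manifold. If $\db\beta=\alpha$ outside a nowhere dense closed analytic subset, then $\db\beta=\alpha$ everywhere.
\end{proposition}

The second is due to Grauert--Riemenschneider \cite{GR} and Takegoshi \cite{Ta}. A proof is included after that of Th.~\ref{intro}.

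\begin{proposition}\label{GRT}
$R^q\pi_*\cK_M=0$ for $q\ge1$. Hence, by the theorems of Leray and Dolbeault, $H^q(V,\pi_*\cK_M)\cong H^{v,q}_{\db}(M)$ for all $q$.
\end{proposition}

We can now prove the main theorem.

\begin{proof}[Proof of Th.~\ref{intro}]
We claim that the sequence
\begin{equation}\label{resolution}
0\to\pi_*\cK_M\to\cF^0\xrightarrow{\ \db\ }\cF^1\xrightarrow{\ \db\ }\cdots\xrightarrow{\ \db\ }\cF^v\to0
\end{equation}
is exact.

Let $q\ge1$ and $p\in V$. A closed germ in $\cF^q_p$ is represented by a $\db$-closed form $\alpha\in L^2\Omega^{v,q}(\reg(U),h)$, for some neighborhood $U$ of $p$. After shrinking $U$, the metric $h$ is quasi-isometric on $\reg(U)$ to a $d$-bounded K\"ahler metric. At a singular point this is the hypothesis, and at a regular point the Euclidean metric of a small coordinate ball will do. By Lemma~\ref{complete} we may also suppose that $\reg(U)$ admits a complete K\"ahler metric. Prop.~\ref{vanishing} then gives $u\in L^2\Omega^{v,q-1}(\reg(U),h)$ with $\db u=\alpha$, and $u\in\cF^{q-1}(U)$.

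For $q=0$, recall that the squared $L^2$ norm of a $(v,0)$-form $\alpha$ is a fixed multiple of $\int\alpha\wedge\overline\alpha$, whatever the metric. So the closed elements of $\cF^0(A)$ are the holomorphic $v$-forms on $\pi^{-1}(A)\setminus D$ whose coefficients are locally square integrable on $\pi^{-1}(A)$. By Prop.~\ref{riemann} these are precisely the holomorphic $v$-forms on $\pi^{-1}(A)$. This proves the claim.

The sheaves $\cF^q$ are fine by assumption, so \eqref{resolution} computes the cohomology of $\pi_*\cK_M$. By \eqref{global} and Prop.~\ref{GRT},
\[H^{v,q}_{2,\db_{\max}}(\reg(V),h)\cong H^q(V,\pi_*\cK_M)\cong H^{v,q}_{\db}(M).\qedhere\]
\end{proof}

\begin{remark}\label{largerZ}
The proof is unchanged if $\sing(V)$ is replaced by any nowhere dense closed analytic set $Z\supset\sing(V)$, with $V\setminus Z$ in place of $\reg(V)$ and $D=\pi^{-1}(Z)$. The normal crossings condition was not used.
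\end{remark}

To see that Prop.~\ref{GRT} conceals no further analysis, we deduce it from Th.~\ref{HD} by the standard use of a small singular weight. A reader content to quote it, as is done in \cite{BP}, can skip this. We need one geometric fact: there exist a compact complex manifold $M'$ and a proper modification $\mu:M'\to M$ such that $\pi\circ\mu$ is the blow-up of $V$ along a nonzero coherent ideal sheaf $\cI$. This follows from Hironaka's Chow lemma \cite[Cor.~2]{Hi75}, resolution of singularities \cite{Hi64,BM}, and the fact that a finite composition of blow-ups of a compact space is a blow-up \cite{HR}.

\begin{proof}[Proof of Prop.~\ref{GRT}]
Let $p\in V$ and $q\ge1$, and let $\alpha$ be a smooth $\db$-closed $(v,q)$-form near $\pi^{-1}(p)$. We must show that $\alpha$ is exact near $\pi^{-1}(p)$. Embed a neighborhood of $p$ in $\bbC^n$, with $p=0$, and let $U$ be its intersection with a ball about $0$. Take the ball so small that $\alpha$ is defined near $\pi^{-1}(\overline U)$ and that $\cI$ has generators $f_1,\dots,f_r$ near $\overline U$, normalized by $F:=\sum|f_j|^2<1$.

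Put $N:=(\pi\circ\mu)^{-1}(U)$. The blow-up identifies $Y:=U\cap\{F>0\}$ with the complement of a divisor in $N$. In particular $Y$ is smooth, and it admits a complete K\"ahler metric by Lemma~\ref{complete}. The map $(z,[f_1:\dots:f_r])$ extends to an embedding of a neighborhood of $\overline N$ into $\bbC^n\times\bbP^{r-1}$. Hence, with $\psi:=|z|^2+\log F$, the form $\omega:=i\pa\db\psi$ extends from $Y$ to a K\"ahler form near $\overline N$.

As $\overline N$ is compact, $e^{-t\psi}$ is integrable on $N$ for some small $t>0$. Apply Th.~\ref{HD} on $(Y,t\omega)$ to the bounded form $\mu^*\alpha$ and the trivial bundle with metric $e^{-t\psi}$. We get $\beta$ with $\db\beta=\mu^*\alpha$ on $Y$, and $\beta\in L^2\Omega^{v,q-1}(N,\omega)$ because $\psi$ is bounded above. By Prop.~\ref{riemann} the equation holds on $N$. Pushing currents forward by $\mu$ gives $\db(\mu_*\beta)=\mu_*\mu^*\alpha=\alpha$ on $\pi^{-1}(U)$. Since currents and smooth forms have the same Dolbeault cohomology, $\alpha$ is exact on $\pi^{-1}(U)$.
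\end{proof}

In practice the first hypothesis of Th.~\ref{intro} is checked by the following standard criterion.

\begin{lemma}\label{fine}
Suppose that each finite open cover of $V$ has a subordinate continuous partition of unity $\{\lambda_j\}$, smooth on $\reg(V)$, such that $\db\lambda_j\wedge$ maps $L^2\Omega^{v,\bullet}(\reg(V),h)$ to itself. Then the sheaves $\cF^q$ are fine.
\end{lemma}

\begin{proof}
Extending forms by zero, we see that $\db\lambda_j\wedge$ preserves square integrability on every open subset of $\reg(V)$. Since $\db(\lambda_j\alpha)=\lambda_j\db\alpha+\db\lambda_j\wedge\alpha$, multiplication by $\lambda_j$ is an endomorphism of $\cF^q$.
\end{proof}

We close the section with two consequences, which for complete $h$ are in \cite{BP}.

\begin{corollary}
Under the hypotheses of Th.~\ref{intro},
$$H^{0,q}_{2,\db_{\min}}(\reg(V),h)\cong H^{0,q}_{\db}(M),\qquad q=0,\dots,v,$$
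and $\db_{\max}+(\db_{\max})^*$ is a Fredholm operator on $L^2\Omega^{v,\bullet}(\reg(V),h)$, its domain being given the graph norm.
\end{corollary}

\begin{proof}
By Th.~\ref{intro} the maximal complex of $(v,\bullet)$-forms has finite dimensional cohomology. This implies the Fredholm property \cite[Th.~2.4]{BL}. It also implies that $H^{0,q}_{2,\db_{\min}}$ is dual to $H^{v,v-q}_{2,\db_{\max}}$ \cite[Prop.~1.3]{PS}, and Serre duality on $M$ concludes the proof.
\end{proof}

\section{Applications}

We verify the hypotheses of Th.~\ref{intro} for three classes of metrics. The first two verifications follow \cite{BP}.

\subsection{Saper-type metrics}
Let $V$ be an irreducible analytic subvariety of a compact K\"ahler manifold $X$, and let $g_S$ be the complete Saper-type K\"ahler metric on $\reg(V)$ constructed in \cite[Th.~8.6]{GMM}. We use two of its properties.
\begin{enumerate}
\item Near each singular point, $g_S$ is quasi-isometric to a K\"ahler form $i\pa\db f$ for which $\pa f$ is bounded \cite[Prop.~8.10 and 9.11]{GMM}.
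\item For $\lambda\in C^\infty(X)$, exterior multiplication by $d\lambda$ preserves square integrability on $(\reg(V),g_S)$ \cite[Prop.~10.2.1]{GMMI}.
\end{enumerate}

\begin{theorem}
For every resolution $M$ of $V$ and every $q$,
$$H^{v,q}_{2,\db}(\reg(V),g_S)\cong H^{v,q}_{\db}(M).$$
\end{theorem}

\begin{proof}
The form in (1) is $d$-bounded, with primitive $\im\pa f$. By (2), Lemma~\ref{fine} applies to the restrictions of smooth partitions of unity on $X$. Now use Th.~\ref{intro}.
\end{proof}

\subsection{Pinched negative curvature and finite volume}
Let $(Y,h)$ be a connected complete K\"ahler manifold of dimension $m$ and finite volume, with sectional curvatures between two negative constants. By Siu and Yau \cite{SY}, $Y$ is biholomorphic to $V\setminus Z$, where $V$ is a projective variety and $Z\supset\sing(V)$ is finite. By Yeganefar \cite[Lemma 3.2]{Ye}, the K\"ahler form of $h$ has a bounded primitive outside a compact subset of $Y$.

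\begin{theorem}
For every resolution $M$ of $V$ and every $q$,
$$H^{m,q}_{2,\db}(Y,h)\cong H^{m,q}_{\db}(M).$$
\end{theorem}

\begin{proof}
The metric $h$ is $d$-bounded near each point of $Z$. As $Z$ is finite, partitions of unity can be chosen constant near each of its points. Their differentials then have compact support in $Y$, and Lemma~\ref{fine} applies. We conclude by Th.~\ref{intro} and Remark~\ref{largerZ}.
\end{proof}

\subsection{Hermitian complex spaces}
Since completeness is no longer required, Th.~\ref{intro} also contains the isomorphism of \cite{PS}, and that of \cite{Ru} with trivial coefficients.

\begin{theorem}
Suppose that, near each point of $V$, the metric $h$ is quasi-isometric to the Euclidean metric of a local embedding. Then for every resolution $M$ of $V$ and every $q$,
$$H^{v,q}_{2,\db_{\max}}(\reg(V),h)\cong H^{v,q}_{\db}(M).$$
\end{theorem}

\begin{proof}
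The form $i\pa\db|z|^2$ is $d$-bounded on the regular part of a bounded local model. A partition of unity that is smooth in local embeddings has bounded differentials, so Lemma~\ref{fine} and Th.~\ref{intro} apply.
\end{proof}

\end{document}
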